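\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Conf}{\operatorname{Conf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{questionintro}[thmintro]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{subsection}

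\begin{document}
\title{{\bf Quadratic towers and $2$-adic multiple polylogarithms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a field of characteristic different from $2$. We show that the Galois action on the pro-$2$ fundamental groups of the affine line minus finite sets of $F$-rational points cuts out exactly the quadratic closure of $F$. This is a Galois-theoretic analog, at the prime $2$ and for every such field, of Goncharov's conjecture that multiple polylogarithms account for all mixed Tate motives. It follows that the $2$-primary Milnor K-theory and motivic cohomology of $F$ are computed by the Galois group of $2$-adic multiple polylogarithms. At an odd prime $\ell$ we obtain the corresponding result only for perfect fields with pro-$\ell$ absolute Galois group.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

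\section{Introduction}
This paper asks how much of the K-theory of a field, with finite coefficients, can be recovered from the homotopy theory of complements of linear subspaces. Suslin \cite{Suslin} extracted Milnor K-theory from the homology of general linear groups using configurations of vectors. Asok, Fasel and Williams \cite{AFW} showed that the image of the resulting map from Quillen K-theory is governed by the $\aone$-homotopy theory of punctured affine spaces. Goncharov's program \cite{Goncharov} aims to describe all of rational K-theory by linear configurations. One of its main conjectures says that every mixed Tate motive over a field $F$ can be built from fundamental groups of the line punctured at $F$-rational points, that is, from multiple polylogarithms with arguments in $F$. We study an integral, Galois-theoretic analog of this conjecture.

Fix a prime $\ell$ invertible in $F$, and assume that $F$ contains the $\ell$-th roots of unity. For a finite set $S \subset F$ with at least two elements, the absolute Galois group $G_F$ acts by outer automorphisms on the geometric pro-$\ell$ fundamental group $\Delta_S$ of $\aone \setminus S$. Write $\Omega(S)$ for the fixed field of the kernel of
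\[
\rho_S: G_F \longrightarrow \Out(\Delta_S),
\]
and $\Omega_F$ for the union of the fields $\Omega(S)$. Equivalently, $\Omega_F$ is the field cut out by the $\ell$-adic multiple polylogarithms with arguments in $F$ (Lemma~\ref{lem:polylog}). It is contained in the maximal pro-$\ell$ extension $F(\ell)$ of $F$.

\begin{questionintro}
\label{question}
Is $\Omega_F$ equal to $F(\ell)$?
\end{questionintro}

Question~\ref{question} is modeled on a question of Ihara \cite{Ihara}: for $F = \Q(\mu_\ell)$, is $\Omega(\{0,1\})$ the maximal pro-$\ell$ extension unramified away from $\ell$? Anderson and Ihara \cite{AndersonIhara} gave explicit generators for $\Omega(S)$. Sharifi \cite{Sharifi} showed that, for odd regular $\ell$, a positive answer to Ihara's question follows from a conjecture of Deligne, which Brown later proved \cite{Brown}. On the rational side, Kupers, Rudenko and Sierra \cite{KRS1,KRS2} have approached Goncharov's conjectures through the homology of general linear groups, in particular over number fields.

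\begin{remintro}
For the full profinite fundamental group over a number field, faithfulness of the Galois action is a consequence of Belyi's theorem \cite{Belyi}. That argument does not apply here, because it produces covers whose monodromy groups need not be $\ell$-groups.
\end{remintro}

Our main result answers Question~\ref{question} at the prime $2$, with no arithmetic hypothesis on the field.

\begin{thmintro}[See Theorem~\ref{thm:main}]
\label{thmintro:main}
If $\ell = 2$ and $F$ is any field of characteristic different from $2$, then $\Omega_F$ is the quadratic closure of $F$. For arbitrary $\ell$, the equality $\Omega_F = F(\ell)$ holds if $F$ is perfect and $G_F$ is a pro-$\ell$ group.
\end{thmintro}

For example, the Galois action on the pro-$2$ fundamental groups of the curves $\aone \setminus \{0,1,\ldots,N\}$ cuts out the field of all ruler-and-compass numbers. Together with Voevodsky's solution of the Milnor conjecture, Theorem~\ref{thmintro:main} gives a $2$-primary analog of the expected description of K-theory by polylogarithms.

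\begin{thmintro}[See Theorem~\ref{thm:cohomology}]
\label{thmintro:cohomology}
Let $F$ be a field of characteristic different from $2$, and let $P_F = \Gal(\Omega_F/F)$ be the Galois group of $2$-adic multiple polylogarithms over $F$. For $r \geq 1$ and $0 \leq i \leq n$, there are natural isomorphisms
\[
H^i(P_F,\mu_{2^r}^{\otimes n}) \cong H^i_{\mathrm{mot}}(F,\Z/2^r(n)).
\]
In particular, $H^n(P_F,\mu_{2^r}^{\otimes n}) \cong K^M_n(F)/2^r$.
\end{thmintro}

The proof of Theorem~\ref{thmintro:main} shows that $\Omega_F$ does not change when $F$ is replaced by a quadratic extension $E = F(x)$. It combines two old ideas. The first, due to Milnor and Bass--Tate \cite{Milnor,BassTate}, is to represent elements of $E$ by polynomials in $x$ of small degree. Applied to a whole configuration of points, this puts any configuration over $E$ on a line of configurations over $F$ that degenerates only at rational points. The second, due to Anderson and Ihara, is to use the $\ell$-th power map to compare fundamental groups. Here it shows that the point $x$ of that line behaves like a rational point. Section~\ref{s:fields} develops the second idea, and Section~\ref{s:ascent} combines it with the first.

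\begin{remintro}
These results fall short of the general statements one would like. We do not answer Question~\ref{question} for odd $\ell$ and general $F$; Remark~\ref{rem:odd} explains where the argument stops. Nor do we prove Goncharov's conjecture, or any new case of the conjecture of Suslin studied in \cite{AFW}. Faithfulness of a representation of a profinite group does not imply faithfulness for its pro-algebraic completion.
\end{remintro}

\subsubsection*{Preliminaries/Notation}
Throughout, $\ell$ is a prime and $F$ is a field of characteristic different from $\ell$ containing $\mu_\ell$; the last condition is automatic for $\ell = 2$. Separable extensions of $F$ are taken inside a fixed separable closure $F^s$, and $G_F = \Gal(F^s/F)$. Homomorphisms of profinite groups are continuous.

For a smooth geometrically connected curve $U$ over $F$, let $\Delta_U$ be the maximal pro-$\ell$ quotient of $\pi_1(U_{F^s})$. Let $\Pi_U$ be the quotient of $\pi_1(U)$ by the kernel of $\pi_1(U_{F^s}) \to \Delta_U$. There is an exact sequence
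\[
1 \longrightarrow \Delta_U \longrightarrow \Pi_U \longrightarrow G_F \longrightarrow 1.
\]
For $F \subset E \subset F^s$, a point $x \in U(E)$ gives a homomorphism $s_x: G_E \to \Pi_U$ over $G_F$, well defined up to conjugation by $\Delta_U$. The letters $S$ and $T$ denote finite sets with at least two elements. If $U = U_S := \aone \setminus S$, we write $\Delta_S$ and $\Pi_S$.

\section{The field cut out by multiple polylogarithms}
\label{s:fields}
In this section we show that an element of $G_F$ fixing $\Omega_F$ has a canonical lift to each of the groups $\Pi_S$. We then identify points whose associated sections pass through this lift. Rational points do so by Lemma~\ref{lem:rational}. The main result of the section, Proposition~\ref{prop:kummer}, says that $\ell$-th roots of rational points do so as well.

\subsection{Outer actions and canonical lifts}
We begin with the facts about fundamental groups that will be used, and then construct the canonical lifts. The results of this subsection are standard.

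\subsubsection*{Review of pro-$\ell$ fundamental groups}
We use the following results.
\begin{enumerate}[noitemsep,topsep=1pt,label=(F\arabic*)]
\item \label{F:free} For $S \subset F$, the group $\Delta_S$ is free pro-$\ell$ on generators of suitably chosen inertia groups at the points of $S$. Its abelianization is $\Z_\ell(1)^S$ as a $G_F$-module \cite[XIII, 2.12]{SGA1}.
\item \label{F:groups} A free pro-$\ell$ group of rank at least $2$ has trivial center, and the closed subgroup generated by a member of a basis is its own normalizer \cite[Theorem 9.1.12]{RZ}. For a finitely generated pro-$\ell$ group $\Delta$, the kernel of $\Aut(\Delta) \to \Aut(\Delta^{\mathrm{ab}}/\ell)$ is a pro-$\ell$ group \cite[\S 4.5]{RZ}.
\item \label{F:family} Let $B$ be a connected smooth $F$-scheme, and let $f_0,\ldots,f_m$ be functions on $B$ whose pairwise differences are units. The pro-$\ell$ fundamental groups of the geometric fibers of $\aone_B \setminus \{f_1,\ldots,f_m\}$, based at $f_0$, form a local system of pro-$\ell$ groups on $B$. Its formation commutes with base change \cite[XIII, 2.9 and \S 4]{SGA1}, and its abelianization is $\Z_\ell(1)^m$.
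\end{enumerate}

\begin{defn}
For $S \subset F$, set $H_S = \ker(\rho_S)$, and set $H_F = \bigcap_S H_S$. Thus $\Omega(S)$ and $\Omega_F$ are the fixed fields of $H_S$ and $H_F$.
\end{defn}

If $S \subset S'$, then $\Delta_{S'} \to \Delta_S$ is surjective, so $H_{S'} \subset H_S$.

\begin{lem}
\label{lem:bounds}
There are inclusions $F(\mu_{\ell^\infty}) \subset \Omega_F \subset F(\ell)$.
\end{lem}

\begin{proof}
By \ref{F:free}, $G_F$ acts on $\Delta_S^{\mathrm{ab}}$ through the cyclotomic character, which gives the first inclusion. Since $\mu_\ell \subset F$, the action on $\Delta_S^{\mathrm{ab}}/\ell$ is trivial. The image of $\rho_S$ is therefore pro-$\ell$ by \ref{F:groups}.
\end{proof}

\subsubsection*{Canonical lifts}
Suppose $\sigma \in H_S$. Any lift of $\sigma$ to $\Pi_S$ acts on $\Delta_S$ by an inner automorphism. Since $\Delta_S$ has trivial center, there is a unique lift
\[
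z_S(\sigma) \in \Pi_S
\]
that commutes with $\Delta_S$. If $S \subset S'$ and $\sigma \in H_{S'}$, then $z_{S'}(\sigma)$ maps to $z_S(\sigma)$, again because $\Delta_{S'} \to \Delta_S$ is surjective. Note that an equality $s_x(\sigma) = z_S(\sigma)$ is unaffected by replacing $s_x$ with a $\Delta_S$-conjugate.

\begin{lem}
\label{lem:rational}
If $c \in F \setminus S$ and $\sigma \in H_{S \cup \{c\}}$, then $s_c(\sigma) = z_S(\sigma)$ in $\Pi_S$.
\end{lem}

\begin{proof}
Put $S' = S \cup \{c\}$. Choose a decomposition group $D \subset \Pi_{S'}$ at $c$, with inertia group $I = D \cap \Delta_{S'}$. Since $c$ is rational, $D$ surjects onto $G_F$, so $z_{S'}(\sigma) = \delta d$ with $\delta \in \Delta_{S'}$ and $d \in D$. Both $z_{S'}(\sigma)$ and $d$ normalize $I$, hence so does $\delta$. By \ref{F:free} and \ref{F:groups}, $\delta \in I$, and so $z_{S'}(\sigma) \in D$.

The image of $D$ in $\Pi_S$ is $s_c(G_F)$ for one of the sections attached to $c$. Thus $z_S(\sigma)$ is the element of $s_c(G_F)$ lying over $\sigma$.
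\end{proof}

We can now justify the terminology of the introduction. For $c \in F \setminus S$, conjugation through $s_c$ gives an action of $G_F$ on $\Delta_S$. It therefore gives an action on the lattices
\[
M(S,c,n) = \Z_\ell[[\Delta_S]]/J^n,
\]
where $J$ is the augmentation ideal. By \ref{F:free}, $J^j/J^{j+1}$ is a sum of copies of $\Z_\ell(j)$, so these lattices are mixed Tate. Their matrix coefficients are $\ell$-adic iterated integrals, or $\ell$-adic multiple polylogarithms, with arguments in $F$ (cf.\ \cite{Wojtkowiak}).

\begin{lem}
\label{lem:polylog}
The group $H_F$ is the common kernel of the representations $M(S,c,n)$, provided $F$ has at least three elements.
\end{lem}

\begin{proof}
The ring $\Z_\ell[[\Delta_S]]$ is a ring of non-commutative power series, so $\bigcap_n J^n = 0$. Hence $\sigma$ acts trivially on all $M(S,c,n)$, for fixed $S$ and $c$, exactly when $s_c(\sigma)$ centralizes $\Delta_S$. This holds for $\sigma \in H_F$ by Lemma~\ref{lem:rational}. Conversely, it implies $\sigma \in H_S$, which proves the lemma if $F$ is infinite.

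If $F$ is finite, an element of the common kernel fixes $\mu_{\ell^\infty}$. In this case $F(\mu_{\ell^\infty}) = F(\ell)$, so that element lies in $H_F$ by Lemma~\ref{lem:bounds}.
\end{proof}

\subsection{Kummer points}
We now extend Lemma~\ref{lem:rational} to certain points that are not rational. As in \cite{AndersonIhara}, we use that the $\ell$-th power map is a Galois cover of degree $\ell$, and so is injective on pro-$\ell$ fundamental groups.

\begin{prop}
\label{prop:kummer}
Suppose $F$ is infinite, and $x \in F^s \setminus F$ satisfies $x^\ell \in F$. Every $\sigma \in H_F$ fixes $x$, and for every $S \subset F$ one has $s_x(\sigma) = z_S(\sigma)$ in $\Pi_S$.
\end{prop}

\begin{proof}
The assertion for a larger set implies the assertion for $S$. We may therefore assume that $0 \in S$ and $\mu_\ell S = S$. Put $T = \{s^\ell : s \in S\}$ and $a = x^\ell$. The set $T$ has at least two elements, and $a \notin T$ because $x \notin F$.

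The $\ell$-th power map $U_S \to U_T$ is a geometrically connected \'etale Galois cover with group $\mu_\ell$. If $N$ is an open normal subgroup of index $\ell$ in a profinite group $\pi$, then the maximal pro-$\ell$ quotients of $N$ and of $\pi$ are obtained by dividing by the same subgroup. Consequently $\Delta_S \subset \Delta_T$ and $\Pi_S \subset \Pi_T$ are open normal subgroups of index $\ell$.

Choose $c \in F \setminus S$. Under the inclusion $\Pi_S \subset \Pi_T$, the section $s_c$ is a section attached to the point $c^\ell$ of $U_T$. Applying Lemma~\ref{lem:rational} to $c$, to $c^\ell$ and to $a$ gives
\[
z_S(\sigma) = s_c(\sigma) = s_{c^\ell}(\sigma) = z_T(\sigma) = s_a(\sigma).
\]
In particular, $s_a(\sigma) \in \Pi_S$. The composite of $s_a$ with $\Pi_T \to \Pi_T/\Pi_S = \mu_\ell$ is the Kummer character of $a$, so $\sigma$ fixes $x$.

Finally, $x$ maps to $a$. Viewed in $\Pi_T$, the homomorphism $s_x$ is therefore $\Delta_T$-conjugate to the restriction of $s_a$ to $G_{F(x)}$. Since $s_a(\sigma) = z_T(\sigma)$ commutes with $\Delta_T$, we conclude that $s_x(\sigma) = s_a(\sigma) = z_S(\sigma)$.
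\end{proof}

\section{Ascent along Kummer extensions}
\label{s:ascent}
Proposition~\ref{prop:kummer} concerns a single point $x$ on a line whose punctures are rational. In this section we use it to control lines punctured at arbitrary points of $F(x)$. Iterating gives Theorem~\ref{thm:main}, from which we deduce the applications.

\subsection{Lines of configurations}
The following proposition carries out one step of the ascent. For $\ell = 2$, its hypothesis on polynomials holds for every field.

\begin{prop}
\label{prop:ascent}
Suppose $F$ is infinite, and every non-zero polynomial over $F$ of degree less than $\ell$ splits into linear factors. If $E/F$ is cyclic of degree $\ell$, then $H_E = H_F$, that is, $\Omega_E = \Omega_F$.
\end{prop}

\begin{proof}
Every finite subset of $F$ is a subset of $E$, so $H_E \subset H_F$. For the other inclusion, write $E = F(x)$ with $x^\ell \in F$, and fix $\sigma \in H_F$. By Proposition~\ref{prop:kummer}, $\sigma \in G_E$. Given $T = \{e_1,\ldots,e_m\} \subset E$, we must show that $\rho_T(\sigma) = 1$.

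Choose $e_0 \in E \setminus T$. For $0 \leq i \leq m$, let $f_i \in F[t]$ be the polynomial of degree less than $\ell$ with $f_i(x) = e_i$. For $i \neq j$, the difference $f_i - f_j$ is non-zero of degree less than $\ell$, so all its roots lie in $F$. Choose $S \subset F$ containing all of these roots.

We may now apply \ref{F:family} to the functions $f_i$ on $U_S$. Writing $\Delta$ for the pro-$\ell$ fundamental group of a geometric fiber, we obtain a homomorphism $\pi_1(U_S) \to \Aut(\Delta)$. The geometric fundamental group of $U_S$ acts trivially on $\Delta^{\mathrm{ab}} = \Z_\ell(1)^m$, so its image is pro-$\ell$ by \ref{F:groups}. The homomorphism therefore factors through $\Pi_S$, and induces
\[
\rho: \Pi_S \longrightarrow \Out(\Delta).
\]

Choose $c \in F \setminus S$, and put $T_c = \{f_1(c),\ldots,f_m(c)\} \subset F$. By compatibility with base change, $\rho \circ s_c$ is isomorphic to $\rho_{T_c}$, and $\rho \circ s_x$ is isomorphic to $\rho_T$. Lemma~\ref{lem:rational} and Proposition~\ref{prop:kummer} give
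\[
s_x(\sigma) = z_S(\sigma) = s_c(\sigma).
\]
Since $T_c \subset F$ and $\sigma \in H_F$, we have $\rho(s_c(\sigma)) = 1$. Thus $\rho(s_x(\sigma)) = 1$, and so $\rho_T(\sigma) = 1$.
\end{proof}

\subsubsection*{The main theorem}
We can now prove Theorem~\ref{thmintro:main}.

\begin{thm}
\label{thm:main}
The equality $\Omega_F = F(\ell)$ holds in each of the following cases:
\begin{enumerate}[noitemsep,topsep=1pt]
\item $\ell = 2$, and $F$ is any field of characteristic different from $2$;
\item $F$ is perfect of characteristic different from $\ell$, and $G_F$ is a pro-$\ell$ group.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $\mu_\ell \subset F$. If $F$ is finite, then $F(\ell) = F(\mu_{\ell^\infty})$, and Lemma~\ref{lem:bounds} gives the result. Assume that $F$ is infinite. By the same lemma, it suffices to show that every finite Galois extension $L/F$ of $\ell$-power degree lies in $\Omega_F$.

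Choose a tower $F = F_0 \subset F_1 \subset \cdots \subset F_k = L$ of cyclic extensions of degree $\ell$. Every non-zero polynomial of degree less than $\ell$ over $F_j$ splits. In Case (1) this is clear. In Case (2) it holds because every finite extension of $F_j$ has $\ell$-power degree. Applying Proposition~\ref{prop:ascent} to each step gives
\[
\Omega_F = \Omega_{F_1} = \cdots = \Omega_{F_k} \supset L. \qedhere
\]
\end{proof}

\begin{rem}
\label{rem:odd}
For odd $\ell$ and general $F$, the polynomials $f_i - f_j$ in the proof of Proposition~\ref{prop:ascent} split only over an extension $F'/F$ of degree prime to $\ell$. The argument then gives $\Omega(T) \subset \Omega_{F'}$. To answer Question~\ref{question} in general, it would suffice to know that $\Omega_{F'} \cap F(\ell) = \Omega_F$ for all such extensions. We do not know whether this is true.
\end{rem}

\subsection{Applications}
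We finish with three consequences of Theorem~\ref{thm:main}. From now on, $\ell = 2$.

\subsubsection*{Milnor K-theory and motivic cohomology}
The next result contains Theorem~\ref{thmintro:cohomology}.

\begin{thm}
\label{thm:cohomology}
Let $F$ be a field of characteristic different from $2$, and put $P_F = \Gal(\Omega_F/F)$. For every discrete $2$-primary torsion $P_F$-module $M$, inflation is an isomorphism $H^*(P_F,M) \to H^*(G_F,M)$. Consequently, for $r \geq 1$ and $0 \leq i \leq n$,
\[
H^i(P_F,\mu_{2^r}^{\otimes n}) \cong H^i_{\mathrm{mot}}(F,\Z/2^r(n))
\quad\text{and}\quad
H^n(P_F,\mu_{2^r}^{\otimes n}) \cong K^M_n(F)/2^r.
\]
\end{thm}

\begin{proof}
We use Voevodsky's theorem \cite{Voevodsky}. For a field $K$ of characteristic different from $2$, it says that the map $H^i_{\mathrm{mot}}(K,\Z/2^r(n)) \to H^i(G_K,\mu_{2^r}^{\otimes n})$ is an isomorphism for $i \leq n$. For $i = n$, the source is $K^M_n(K)/2^r$.

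By Theorem~\ref{thm:main}, every element of $\Omega_F$ is a square. Thus $K^M_n(\Omega_F)/2 = 0$, and hence $H^n(H_F,\Z/2) = 0$, for all $n > 0$. The group $H_F$ acts trivially on $M$, so d\'evissage and passage to filtered colimits give $H^n(H_F,M) = 0$ for $n > 0$. The Hochschild--Serre spectral sequence now yields the first statement. By Lemma~\ref{lem:bounds}, $\mu_{2^r}^{\otimes n}$ is a $P_F$-module, and the remaining statements follow from Voevodsky's theorem for $F$.
\end{proof}

\subsubsection*{Constructible numbers}
Over $\Q$, a single sequence of punctured lines suffices.

\begin{cor}
For $F = \Q$, the union of the fields $\Omega(\{0,1,\ldots,N\})$, for $N \geq 1$, is the field of numbers constructible by ruler and compass.
\end{cor}

\begin{proof}
The field $\Omega(S)$ is unchanged by an affine transformation of $S$ defined over $\Q$, and it grows with $S$. Every finite subset of $\Q$ is carried into some $\{0,1,\ldots,N\}$ by such a transformation. The union is therefore $\Omega_\Q$, which is the quadratic closure of $\Q$ by Theorem~\ref{thm:main}.
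\end{proof}

\subsubsection*{Covers of complex varieties}
For function fields, the theorem says that every cover whose Galois group is a $2$-group comes, generically, from a braid arrangement. Write $\Conf_m$ for the variety of $m$-tuples of distinct points of $\aone$.

\begin{cor}
Let $X$ be a smooth connected complex variety, and let $Y \to X$ be a connected finite \'etale Galois cover whose group $G$ is a $2$-group. There are a dense open $U \subset X$, a morphism $f: U \to \Conf_m$, and a finite \'etale Galois cover $Z \to \Conf_m$ of $2$-power degree, such that every connected component of $f^*Z$ dominates $Y|_U$. In particular, the monodromy $\pi_1(U(\cplx)) \to G$ factors through a torsion-free nilpotent group.
\end{cor}

\begin{proof}
Put $F = \cplx(X)$. By Theorem~\ref{thm:main}, $\cplx(Y) \subset \Omega(S)$ for some $S = \{f_1,\ldots,f_m\} \subset F$. The functions $f_i$ define a morphism $f: U \to \Conf_m$ on a dense open subset $U$, and $\rho_S$ is the composite
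\[
G_F \longrightarrow \pi_1(U) \longrightarrow \pi_1(\Conf_m) \longrightarrow \Out(\Delta_S).
\]
The last map is the monodromy of the universal punctured line. Its image $\Gamma$ acts trivially on $\Delta_S^{\mathrm{ab}}$, so $\Gamma$ is pro-$2$ by \ref{F:groups}.

The surjection $G_F \to G$ factors through the closed subgroup $\rho_S(G_F) \subset \Gamma$. Choose an open normal subgroup $N \subset \Gamma$ such that $N \cap \rho_S(G_F)$ maps trivially to $G$. The cover $Z$ corresponding to $\Gamma/N$ has the required property.

For the last statement, let $B_m = \pi_1(\Conf_m(\cplx))$ be the pure braid group. The map from $B_m$ to the finite $2$-group $\Gamma/N$ factors through the quotient of $B_m$ by a term of its lower central series. These quotients are torsion-free \cite{FalkRandell}. The monodromy of $Y|_U$ factors through the image of $\pi_1(U(\cplx))$ in that quotient.
\end{proof}

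\end{document}
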